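\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Hc}{\mathsf{H}^{\circ}}
\newcommand{\dc}{d^{\circ}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Scaling limits of looptrees via a spinal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

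\begin{document}

\begin{abstract}
We give short proofs of the two limit theorems of Kortchemski and Richier
for looptrees of large Bienaym\'e--Galton--Watson (BGW) trees. First, for a
critical offspring distribution attracted to a Gaussian law, the limit is
a multiple of the Brownian CRT. We read it directly off the {\L}ukasiewicz
path, using an elementary inequality that controls all vertices with many
descendants at once. No limit theorem for the height of the tree is used,
and finite and infinite variance are handled together. Second, for a
subcritical offspring distribution with a regularly varying tail, the limit
is a circle of random length. This follows from marking a vertex of large
degree and applying the law of large numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two scaling limits for discrete looptrees}

The looptree $\Loop(\tau)$ of a plane tree $\tau$, introduced by Curien and
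Kortchemski \cite{CK14}, is the graph on the vertices of $\tau$ in which
each parent and its children, taken in order, form a cycle. We equip it
with the graph distance $\dc$, and write $\lambda\cdot E$ for a metric
space $E$ whose distances have been multiplied by $\lambda$. Throughout,
$\mu$ is a probability measure on $\Z_+=\{0,1,\dots\}$ with mean
$m_\mu\le1$ and $\mu(0)+\mu(1)<1$. The variables $\xi,\xi_1,\xi_2,\dots$
are independent with law $\mu$, and $\T$ is a BGW tree with offspring
distribution $\mu$. We write $\T_n$ and $\T_{\ge n}$ for $\T$ conditioned
on $|\T|=n$ and on $|\T|\ge n$, where $|\T|$ is the number of vertices.
Limits involving $\T_n$ are taken along those $n$ for which it is defined.

For critical $\mu$ attracted to a stable law of index in $(1,2)$, the
scaling limit of $\Loop(\T_n)$ is a stable looptree \cite{CK14}. For
critical $\mu$ with an exponential moment, it is a multiple of Aldous'
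Brownian Continuum Random Tree (CRT) \cite{CHK15}. For subcritical $\mu$
with regularly varying point masses, one vertex has macroscopic degree
\cite{JS11,Jan12,Kor15}, and the limit is a circle. Kortchemski and Richier
\cite[Theorems 1 and 2]{KR20} treated the last two regimes under weaker
assumptions on $\mu$. Our aim is to prove both of their theorems by simpler
means.

\medskip\noindent\textbf{The circle regime.}
Let $\mathbb S_1$ be the circle of length $1$.

\begin{theorem}[\cite{KR20}]\label{thm:circle}
Suppose that $\gamma:=1-m_\mu>0$ and that $x\mapsto\P(\xi>x)$ is regularly
varying with index $-\beta$, where $\beta>1$. Let $J$ satisfy
$\P(J\ge x)=(\gamma/x)^\beta$ for $x\ge\gamma$. Then, in distribution for
the Gromov--Hausdorff topology,
\[
\frac1n\cdot\Loop(\T_{\ge n})\ \xrightarrow[n\to\infty]{}\ J\cdot\mathbb S_1 .
\]
\end{theorem}

The proof in \cite{KR20} starts from sharp asymptotics for the first
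passage time of a heavy-tailed random walk, and derives a total variation
approximation and a functional limit for the conditioned walk. We replace
these three steps by a Chernoff bound and the law of large numbers.

\medskip\noindent\textbf{The CRT regime.}
Suppose that $m_\mu=1$ and that $\mu$ is attracted to a Gaussian law: for
some sequence $B_n>0$, the walk $S_n=\xi_1+\dots+\xi_n-n$ satisfies
\begin{equation}\label{eq:DA}
S_n/B_n\ \xrightarrow[n\to\infty]{}\ \mathcal N(0,2)
\qquad\text{in distribution}.
\end{equation}
With $\sigma^2\in(0,\infty]$ the variance of $\mu$, put
\begin{equation}\label{eq:c}
c=\frac{\sigma^2+4-\mu(2\Z_+)}{2\sigma^2}\quad\text{if }\sigma^2<\infty,
\qquad\qquad c=\frac12\quad\text{if }\sigma^2=\infty .
\end{equation}
Let $\exc$ be the normalized Brownian excursion. The CRT $\T_\exc$ is the
quotient of $[0,1]$ by the pseudo-distance
$\exc_s+\exc_t-2\min_{[s\wedge t,s\vee t]}\exc$.

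\begin{theorem}[\cite{KR20}]\label{thm:CRT}
Suppose that $m_\mu=1$ and that \eqref{eq:DA} holds. Then, in distribution
for the Gromov--Hausdorff topology,
\[
\frac1{B_n}\cdot\Loop(\T_n)\ \xrightarrow[n\to\infty]{}\ c\sqrt2\cdot\T_\exc .
\]
\end{theorem}

\begin{remark}[The constant]
If $\sigma^2<\infty$, then $B_n\sim\sigma\sqrt{n/2}$, so that
$n^{-1/2}\cdot\Loop(\T_n)$ converges to
$\frac2\sigma\cdot\frac14(\sigma^2+4-\mu(2\Z_+))\cdot\T_\exc$, as in
\cite[Theorem 13]{CHK15}. The arXiv text of \cite{KR20} has
$\frac14(\sigma^2+4-\mu(2\Z_+))$ in place of $c$. A factor $2/\sigma^2$ is
missing there, because the variable $R_1$ defined below is given mean $1$
instead of $\sigma^2/2$. As a check, let $\mu$ be carried by $\{0,1,2\}$.
Then $\mu(2\Z_+)=\sigma^2$, looptree and tree distances differ by at most
$1$, and \eqref{eq:c} gives Aldous' limit $\frac2\sigma\cdot\T_\exc$
\cite{Ald93}.
\end{remark}

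The proof in \cite{KR20} takes as input Duquesne's joint convergence of the
{\L}ukasiewicz path, the height function and the contour function
\cite{Du03}. It approximates the spine of a uniform vertex in total
variation, applies two different laws of large numbers depending on whether
$\sigma^2$ is finite, and proves tightness with the help of the mirror tree.
Later, Marzouk \cite{Mar22} obtained limit theorems for looptrees with
prescribed cycle lengths, again by combining tightness estimates with a
spinal decomposition. See \cite{Kha22,KM24} for other general invariance
principles, and \cite{ADGM25} for fluctuations under stronger moment
assumptions.

We keep from \cite{KR20} the idea of comparing looptree distances with the
{\L}ukasiewicz path by a law of large numbers along ancestral lines; for the
height function, this idea appears in \cite{MM03,LG05,BM14}. The difference
is that we obtain the comparison directly for all vertices. The only limit
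theorems that we import are classical facts on the walk $S$, listed in
Section~\ref{ss:inputs}. In particular, we do not use the convergence of
$\T_n$ to the CRT.

\subsection{A spinal inequality}

For a vertex $w$ other than the root, let $\ell(w)$ and $r(w)$ count its
siblings on the left and on the right. The \emph{lineage} $\Lin(u)$ of a
vertex $u$ is the word formed by the pairs $(\ell(w),r(w))$, as $w$ runs
from the root (excluded) to $u$ (included). When $m_\mu=1$, let
$(L_i,R_i)_{i\ge1}$ be independent with law
\[
\P(L_i=\ell,\ R_i=r)=\mu(\ell+r+1),\qquad \ell,r\ge0,
\]
and set $\Lin^*_h=(L_i,R_i)_{1\le i\le h}$. These are the lineages along the
spine of the size-biased tree \cite{LPP95}. Finally, let $\theta_u(\tau)$ be
the subtree formed by $u$ and its descendants, and put $p_j=\P(|\T|=j)$.

\begin{proposition}\label{prop:spine}
Suppose that $m_\mu=1$. For every set $A$ of finite words and every real
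$s\le n$,
\[
\P\big(\exists u\in\T_n:\ \Lin(u)\in A,\ |\theta_u(\T_n)|\ge s\big)
\ \le\ \frac{\max_{s\le j\le n}p_j}{p_n}\;
\P\big(\exists h\ge0:\ \Lin^*_h\in A\big).
\]
\end{proposition}

For $s=\delta n$ the prefactor stays bounded. Hence anything unlikely on an
i.i.d.\ spine is unlikely to happen at \emph{any} vertex with $\delta n$
descendants. For $s=1$ the prefactor is polynomial in $n$, which is enough
for the crude bound needed at the other vertices. The proof uses the
many-to-one formula of \cite{LPP95} on a stopping line, a familiar device
for branching processes \cite{Jag89,BK04}. The additional observation is
that the conditioning on the size can be charged entirely to the subtree
above $u$.

\medskip
Section~\ref{sec:trees} collects notation and classical facts.
Theorem~\ref{thm:circle} is proved in Section~\ref{sec:circle}.
Sections~\ref{sec:spine} and~\ref{sec:CRT}, which do not depend on it,
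contain the proofs of Proposition~\ref{prop:spine} and
Theorem~\ref{thm:CRT}. Section~\ref{sec:maps} covers the variant of the
looptree that arises in random planar maps.

\section{Trees}\label{sec:trees}

\subsection{Plane trees and their looptrees}

Vertices of a plane tree $\tau$ are labelled as usual by finite sequences of
positive integers, the root being $\varnothing$. We write $|u|$ for the
generation of $u$, $k_u$ for its number of children, and
$\Delta(\tau)=\max_u k_u$. The notation $u\preceq v$ means that $u$ is an
ancestor of $v$, possibly $v$ itself, and $u\prec v$ excludes equality.
Deleting the strict descendants of $u$ gives the tree $\Cut_u(\tau)$. The
\emph{branching property} says that, given $u\in\T$ and $\Cut_u(\T)$, the
tree $\theta_u(\T)$ is distributed as $\T$.

List the vertices in lexicographical order as $u_0,\dots,u_{|\tau|-1}$. Each
subtree $\theta_u(\tau)$ is an interval of this list. The {\L}ukasiewicz
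path is $\W_i=\sum_{j<i}(k_{u_j}-1)$, for $0\le i\le|\tau|$, and we also
write $\W(u_i)=\W_i$. It counts the vertices after $u_i$ whose parent comes
before $u_i$, that is, the right siblings of the ancestors of $u_i$.

In $\Loop(\tau)$, every path from $\theta_u(\tau)$ to its complement goes
through $u$. So the cycles are isometrically embedded, a vertex $w$ lies at
distance $1+\min(\ell(w),r(w))$ from its parent, and distances add up along
ancestral lines. With $\Hc(u)=\dc(\varnothing,u)$, we thus have
\begin{equation}\label{eq:sums}
\W(u)=\sum_{\varnothing\prec w\preceq u}r(w),\qquad
\Hc(u)=\sum_{\varnothing\prec w\preceq u}\big(1+\min(\ell(w),r(w))\big).
\end{equation}

\subsection{BGW trees and random walks}\label{ss:inputs}

One may build $\T$ by giving $\xi_{i+1}$ children to $u_i$. Its
{\L}ukasiewicz path is then $S$ stopped on hitting $-1$
\cite[Section 1]{LG05}. Under the hypotheses of Theorem~\ref{thm:CRT}, we
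use the following three facts.

\smallskip\noindent\emph{Regular variation.} The function
$V(x)=\sum_{k\le x}k^2\mu(k)$ is slowly varying, and $B_n$ is regularly
varying with index $1/2$; see \cite[Section XVII.5]{Fel71} and
\cite[Chapter 2]{IL71}.

\smallskip\noindent\emph{The size of the tree.} Let $q$ be the greatest
common divisor of the support of $\mu$. By the cycle lemma,
$p_n=\P(S_n=-1)/n$ \cite[Section 6.1]{Pit06}. This vanishes unless
$n\equiv1\pmod q$. Along such $n$, the local limit theorem
\cite[Theorem 4.2.1]{IL71} gives $p_n\sim q/(\sqrt{4\pi}\,nB_n)$. Hence, for
each $\delta\in(0,1)$, there is $C_\delta<\infty$ such that for all large
$n\equiv1\pmod q$,
\begin{equation}\label{eq:size}
\max_{\delta n\le j\le n}p_j\le C_\delta\,p_n
\qquad\text{and}\qquad p_n\ge n^{-2}.
\end{equation}

\smallskip\noindent\emph{The conditioned Donsker theorem.} The path $\W$ of
$\T_n$, which is $S$ conditioned to first hit $-1$ at time $n$, satisfies
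\begin{equation}\label{eq:Donsker}
\big(\W_{\lfloor nt\rfloor}/B_n\big)_{0\le t\le1}
\ \xrightarrow[n\to\infty]{}\ \sqrt2\,\exc
\end{equation}
in distribution for uniform convergence \cite{Du03}.\footnote{This is
usually stated for $q=1$, but the standard argument works for all $q$. Fix
$t<1$. By the local limit theorem, conditioning on $S_n=-1$ multiplies the
law of $(S_i)_{i\le nt}$ by
$(1-t)^{-1/2}\exp(-S_{\lfloor nt\rfloor}^2/(4(1-t)B_n^2))+o(1)$, uniformly;
the lattice condition is met because $n\equiv1\pmod q$. By the functional
central limit theorem and time reversal, the rescaled conditioned walk
converges to $\sqrt2$ times a Brownian bridge. The cyclic shift at the first
minimum is almost surely continuous at this limit. It turns the walk into
$\W$ by the cycle lemma, and the Brownian bridge into $\exc$ by
\cite{Ver79}.}
In particular, $\max\W/B_n$ is tight, and the modulus
$\omega_n(\delta)=\max_{|i-j|\le\delta n}|\W_i-\W_j|$ satisfies
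\begin{equation}\label{eq:modulus}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \P(\omega_n(\delta)>\eps B_n)=0,
\qquad\eps>0 .
\end{equation}
Since $\Delta(\T_n)-1\le\omega_n(\delta)$ when $\delta n\ge1$, we also get
$\Delta(\T_n)/B_n\to0$ in probability.

\section{Looptrees: the circle regime}\label{sec:circle}

We work under the hypotheses of Theorem~\ref{thm:circle}, and set
$\bar\mu(x)=\P(\xi>x)$. The only estimate needed is that a large tree rarely
avoids large degrees.

\begin{lemma}\label{lem:nobig}
There is $\eps\in(0,\gamma)$ such that
$\P(|\T|\ge n,\ \Delta(\T)\le\eps n)=o(\bar\mu(n))$.
\end{lemma}

We derive the theorem first, and prove the lemma afterwards. The marked tree
used below is a finite version of the condensation tree of
\cite{JS11,Jan12}; see also \cite{He14}.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Fix $\eps$ as in Lemma~\ref{lem:nobig}, and let $N_n(\tau)$ count the
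vertices of $\tau$ with more than $\eps n$ children. Since
$\E|\T|=1/\gamma$, the formula
\[
\P(\mathcal C=\tau,\ U=u)=\gamma\,\P(u\in\T,\ \Cut_u(\T)=\tau)
\]
defines a finite random tree $\mathcal C$ with a marked leaf $U$.
Independently, take $Z_n$ with the law of $\xi$ given $\xi>\eps n$, and
independent copies $\T^1,\T^2,\dots$ of $\T$. Build $\T_n^*$ from
$\mathcal C$ by making the roots of $\T^1,\dots,\T^{Z_n}$ the children of
$U$. Summing the branching property over $u$ gives, for bounded $G$,
\begin{equation}\label{eq:mark}
\E[N_n(\T)\,G(\T)]=\gamma^{-1}\bar\mu(\eps n)\,\E[G(\T_n^*)].
\end{equation}

By regular variation, $Z_n/n$ converges in distribution to a variable $Y$
with $\P(Y\ge y)=(\eps/y)^\beta$ for $y\ge\eps$. By the strong law of large
numbers, $k^{-1}\sum_{i\le k}|\T^i|\to1/\gamma$, and therefore
$k^{-1}\max_{i\le k}|\T^i|\to0$. So
$M_n=\max(|\mathcal C|,|\T^1|,\dots,|\T^{Z_n}|)$ satisfies $M_n/n\to0$ in
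probability. Every vertex other than $U$ has fewer than $M_n$ children, so
$\P(N_n(\T_n^*)=1)\to1$. Moreover, every vertex of $\Loop(\T_n^*)$ is within
distance $M_n$ of the cycle of length $Z_n+1$ formed by $U$ and its
children. Hence, jointly in distribution,
\[
\big(n^{-1}|\T_n^*|,\ n^{-1}\cdot\Loop(\T_n^*)\big)
\ \xrightarrow[n\to\infty]{}\ (Y/\gamma,\ Y\cdot\mathbb S_1).
\]

Let $\phi$ be bounded and continuous for the Gromov--Hausdorff topology.
Apply \eqref{eq:mark} to
$G(\tau)=\phi(n^{-1}\cdot\Loop(\tau))\one_{|\tau|\ge n}/\max(N_n(\tau),1)$,
and use Lemma~\ref{lem:nobig} on the event $N_n(\T)=0$. As
$\P(Y=\gamma)=0$, we obtain
\[
\E\big[\phi(n^{-1}\cdot\Loop(\T))\one_{|\T|\ge n}\big]
=\gamma^{-1}\bar\mu(\eps n)
\Big(\E\big[\phi(Y\cdot\mathbb S_1)\one_{Y\ge\gamma}\big]+o(1)\Big).
\]
Divide by the same identity for $\phi=1$. The theorem follows, since $Y$
given $Y\ge\gamma$ has the law of $J$.
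\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nobig}]
This is the truncated Chernoff bound of Fuk and Nagaev \cite{FN71}. Choose
$\alpha\in(0,1/2)$ with $1+2\alpha<\beta$, then
$0<\eps<\alpha\gamma/\beta$. Put $\xi_i'=\xi_i\one_{\xi_i\le\eps n}$ and
$\lambda=\alpha\log n/(\eps n)$. Since $e^y\le1+y+y^{1+2\alpha}e^y$ for
$y\ge0$,
\[
\E[e^{\lambda\xi_1'}]
\le1+\lambda m_\mu+\lambda^{1+2\alpha}n^\alpha\,\E[\xi^{1+2\alpha}]
=1+\lambda(m_\mu+o(1)).
\]
On the event of the lemma, $S_n\ge-1$ and $\xi_i=\xi_i'$ for $i\le n$, so
that $\xi_1'+\dots+\xi_n'\ge n-1$. By Markov's inequality, this has
probability at most
$e^{-\lambda n(\gamma+o(1))}=n^{-\alpha\gamma/\eps+o(1)}$. This is
negligible compared with $\bar\mu(n)=n^{-\beta+o(1)}$.
\end{proof}

\section{A spinal inequality}\label{sec:spine}

\subsection{Proof of Proposition~\ref{prop:spine}}

Let $A'$ consist of the words of $A$ with no proper prefix in $A$. If
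$\Lin(u)\in A$, then some ancestor of $u$ has its lineage in $A'$, and its
subtree contains that of $u$. So it suffices to bound the probability with
$A'$ in place of $A$.

Fix $\mathbf a=(\ell_i,r_i)_{1\le i\le h}\in A'$. Only the vertex
$u=(\ell_1+1,\dots,\ell_h+1)$ can have lineage $\mathbf a$. The event
$E_{\mathbf a}=\{u\in\T,\ \Lin(u)=\mathbf a\}$ prescribes the number of
children of each strict ancestor of $u$, so
\[
\P(E_{\mathbf a})=\prod_{i=1}^h\mu(\ell_i+r_i+1)=\P(\Lin_h^*=\mathbf a).
\]
Given $E_{\mathbf a}$ and $\Cut_u(\T)$, the tree $\theta_u(\T)$ is
distributed as $\T$, and the condition $|\T|=n$ forces its size to take the
single value $n+1-|\Cut_u(\T)|\le n$. Therefore
\[
\P\big(E_{\mathbf a},\ |\theta_u(\T)|\ge s,\ |\T|=n\big)
\le\P(\Lin_h^*=\mathbf a)\max_{s\le j\le n}p_j .
\]
No word of $A'$ is a prefix of another, so the events on the right are
disjoint as $\mathbf a$ ranges over $A'$. Sum over $\mathbf a$ and divide by
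$p_n$.\qed

\subsection{A law of large numbers on the spine}

From now on, the hypotheses of Theorem~\ref{thm:CRT} are in force. Put
$F_i=1+\min(L_i,R_i)$.

\begin{lemma}\label{lem:LLN}
For every $\eta>0$,
\[
\P\Big(\exists h\ge0:\ \sum_{i\le h}R_i\le x,\ \
\Big|\sum_{i\le h}(F_i-cR_i)\Big|>\eta x\Big)\ \xrightarrow[x\to\infty]{}\ 0 .
\]
\end{lemma}

When $\sigma^2<\infty$ we have $c=\E[F_1]/\E[R_1]$, and the lemma is a
consequence of the strong law. The following truncation covers every case.

\begin{proof}
Let $K_i=L_i+R_i+1$, so that $\P(K_i=k)=k\mu(k)$ and $0\le R_i,F_i\le K_i$.
The truncated means are
\[
\rho(x):=\E[R_1\one_{K_1\le x}]=\sum_{k\le x}\frac{k(k-1)}2\mu(k),\qquad
f(x):=\E[F_1\one_{K_1\le x}]
=\sum_{k\le x}\frac{(k+1)^2-\one_{k\text{ even}}}4\mu(k).
\]
Thus $f(x)/\rho(x)\to c$, and $\rho(x)/V(x)$ has a positive limit.

Fix $t\in(0,1/2)$. As $V$ is slowly varying, $V(2y)\le(1+t)V(y)$ for all
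large $y$. So, for large $x$,
\begin{align*}
\P(K_1>x)&\le\sum_{j\ge0}\frac{V(2^{j+1}x)-V(2^jx)}{2^jx}
\le\frac{tV(x)}x\sum_{j\ge0}\Big(\frac{1+t}2\Big)^j\le\frac{4tV(x)}x,\\
\E[K_1^2\one_{K_1\le x}]&\le txV(x)+x\big(V(x)-V(tx)\big)\le2txV(x).
\end{align*}
Let $N=\lceil2x/\rho(x)\rceil$. Then $N\rho(x)\sim2x$ and $N=O(x/V(x))$.
Since $t$ is arbitrary, $N\P(K_1>x)\to0$ and
$N\E[K_1^2\one_{K_1\le x}]=o(x^2)$. By the first estimate, with probability
tending to $1$, none of $K_1,\dots,K_N$ exceeds $x$. By the second,
Kolmogorov's maximal inequality for the truncated variables then yields
\[
\frac1x\max_{h\le N}\Big|\sum_{i\le h}R_i-h\rho(x)\Big|\to0
\qquad\text{and}\qquad
\frac1x\max_{h\le N}\Big|\sum_{i\le h}F_i-hf(x)\Big|\to0
\]
in probability. In particular $\P(\sum_{i\le N}R_i>x)\to1$, so only the
values $h\le N$ matter. For these,
$h|f(x)-c\rho(x)|\le N\rho(x)\,|f(x)/\rho(x)-c|=o(x)$, and the lemma
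follows.
\end{proof}

\section{Looptrees: the CRT regime}\label{sec:CRT}

For a vertex $v$, set $D(v)=\Hc(v)-c\,\W(v)$. Theorem~\ref{thm:CRT} comes
down to the following estimate.

\begin{proposition}\label{prop:uniform}
We have $B_n^{-1}\max_{v\in\T_n}|D(v)|\to0$ in probability.
\end{proposition}

\subsection{Convergence to the CRT}

\begin{proof}[Proof of Theorem~\ref{thm:CRT} from
Proposition~\ref{prop:uniform}]
Let $i\le j<n$, let $z$ be the last common ancestor of $u_i$ and $u_j$, and
write $\Delta=\Delta(\T_n)$. We claim that
\begin{equation}\label{eq:mrca}
\big|\dc(u_i,u_j)-\Hc(u_i)-\Hc(u_j)+2\Hc(z)\big|\le2\Delta,
\qquad 0\le\min_{i\le k\le j}\W_k-\W(z)\le\Delta
\end{equation}
(compare \cite[Section 4]{CK14}). If $z=u_i$, both quantities vanish.
Otherwise, let $b\preceq u_i$ and $b'\preceq u_j$ be children of $z$. The
first quantity equals $\dc(z,b)+\dc(z,b')-\dc(b,b')\le2\Delta$. For the
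second, use \eqref{eq:sums}: the vertices $u_i,\dots,u_j$ all descend from
$z$, and they include $b'$, for which $\W(b')=\W(z)+r(b')$.

It follows from \eqref{eq:mrca} that
\[
\Big|\dc(u_i,u_j)-c\Big(\W_i+\W_j-2\min_{i\le k\le j}\W_k\Big)\Big|
\le4\max|D|+2(1+c)\Delta .
\]
By Skorokhod's representation theorem, we can realize \eqref{eq:Donsker}
almost surely. For $t\in[0,1)$, match $u_{\lfloor nt\rfloor}$ with the class
of $t$ in $\T_\exc$. This is a correspondence between
$B_n^{-1}\cdot\Loop(\T_n)$ and $c\sqrt2\cdot\T_\exc$, with distortion at
most
\[
\frac{4\max|D|+2(1+c)\Delta}{B_n}
+4c\sup_{0\le t\le1}\Big|\frac{\W_{\lfloor nt\rfloor}}{B_n}-\sqrt2\,\exc_t\Big| .
\]
This tends to $0$ in probability, and it bounds twice the Gromov--Hausdorff
distance \cite[Theorem 7.3.25]{BBI01}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniform}}

Fix $\delta\in(0,1)$ and take $n\ge1/\delta$. Call $u\in\T_n$ \emph{heavy}
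if $|\theta_u(\T_n)|\ge\delta n$.

\medskip\noindent\emph{Heavy vertices.}
Fix $\eps,M>0$. By \eqref{eq:sums}, the conditions $\W(u)\le MB_n$ and
$|D(u)|>\eps B_n$ depend only on $\Lin(u)$. Combining
Proposition~\ref{prop:spine} for $s=\delta n$, the bound \eqref{eq:size},
and Lemma~\ref{lem:LLN} for $x=MB_n$ and $\eta=\eps/M$, we get
\[
\P\big(\exists u\text{ heavy}:\ \W(u)\le MB_n,\ |D(u)|>\eps B_n\big)
\le C_\delta\cdot o(1).
\]
Since $\max\W/B_n$ is tight, this shows that
\begin{equation}\label{eq:heavy}
\frac1{B_n}\max_{u\text{ heavy}}|D(u)|\ \xrightarrow[n\to\infty]{}\ 0
\qquad\text{in probability}.
\end{equation}

\medskip\noindent\emph{A crude bound along ancestral lines.}
Define $\kappa$ by $e^{-\kappa}=\E[e^{-R_1}]$. It is positive because
$\mu(0)+\mu(1)<1$. By Markov's inequality and a union bound,
\[
\P\Big(\exists\,0\le g<h\le n:\ \sum_{g<i\le h}(\kappa-R_i)>5\log n\Big)
\le n^2\cdot n^{-5}.
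\]
Apply Proposition~\ref{prop:spine} with $s=1$ to the words of length at most
$n$ having a suffix on which $\sum(\kappa-r_i)>5\log n$. Since
$p_n\ge n^{-2}$ for large $n$, with probability at least $1-1/n$ we have
\[
\kappa\,(|v|-|u|)\le\W(v)-\W(u)+5\log n
\qquad\text{for all }u\preceq v\text{ in }\T_n .
\]
On the other hand, \eqref{eq:sums} gives
$0\le\Hc(v)-\Hc(u)\le\W(v)-\W(u)+|v|-|u|$, a bound also used in
\cite{KR20}. So there is a constant $C$, depending only on $\mu$, such that
on the same event
\begin{equation}\label{eq:crude}
|D(v)-D(u)|\le C\big(\W(v)-\W(u)+\log n\big)
\qquad\text{for all }u\preceq v\text{ in }\T_n .
\end{equation}

\medskip\noindent\emph{All vertices.}
Suppose that $v$ is not heavy. The root is heavy, so $v$ has a last heavy
ancestor $u$. Let $w\preceq v$ be the next vertex on its ancestral line. The
subtree $\theta_w(\T_n)$ is an interval of fewer than $\delta n$ vertices,
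so $\W(v)-\W(w)\le\omega_n(\delta)$. Also
$\W(w)-\W(u)=r(w)\le k_u-1\le\omega_n(\delta)$. Hence, whenever
\eqref{eq:crude} holds,
\[
\max_{v\in\T_n}|D(v)|
\le\max_{u\text{ heavy}}|D(u)|+C\big(2\omega_n(\delta)+\log n\big).
\]
Divide by $B_n$, and let $n\to\infty$ and then $\delta\to0$. The result
follows from \eqref{eq:heavy}, \eqref{eq:modulus} and
$\log n=o(B_n)$.\qed

\section{The looptrees arising in random planar maps}\label{sec:maps}

Boundaries of Boltzmann planar maps are described in \cite{Ric18,KR20} by
the graph $\overline{\Loop}(\tau)$, in which the edge of each cycle joining
the last child back to the parent is contracted. Both proofs apply to this
graph, regarded as a pseudo-metric on the vertices of $\tau$.

In the proof of Theorem~\ref{thm:circle}, the large cycle now has length
$Z_n$, and the limit is the same. In the proof of Theorem~\ref{thm:CRT}, the
distance from a vertex to its parent becomes $\min(\ell+1,r)$. This still
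lies between $0$ and $r+1$, so all the bounds remain valid. The only change
is that $f(x)=\sum_{k\le x}\lfloor k^2/4\rfloor\mu(k)$ in
Lemma~\ref{lem:LLN}. Thus Theorem~\ref{thm:CRT} holds for
$\overline{\Loop}(\T_n)$ with $c$ replaced by
$(\sigma^2+\mu(2\Z_+))/(2\sigma^2)$ if $\sigma^2<\infty$, and by $1/2$
otherwise. These are the looptree statements used in
\cite[Section 6]{KR20}, to which we refer for the passage to maps.

\begin{thebibliography}{ADGM25}

\bibitem[ADGM25]{ADGM25} L.~Addario-Berry, S.~Donderwinkel, C.~Goldschmidt
and R.~Mitchell, Discrete snakes with globally centered displacements,
arXiv:2505.21823.

\bibitem[Ald93]{Ald93} D.~Aldous, The continuum random tree III,
\emph{Ann. Probab.} 21 (1993).

\bibitem[BBI01]{BBI01} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in
metric geometry}, Amer. Math. Soc., 2001.

\bibitem[BK04]{BK04} J.~D. Biggins and A.~E. Kyprianou, Measure change in
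multitype branching, \emph{Adv. Appl. Probab.} 36 (2004).

\bibitem[BM14]{BM14} N.~Broutin and J.-F. Marckert, Asymptotics of trees
with a prescribed degree sequence and applications, \emph{Random Structures
Algorithms} 44 (2014).

\bibitem[CHK15]{CHK15} N.~Curien, B.~Haas and I.~Kortchemski, The CRT is the
scaling limit of random dissections, \emph{Random Structures Algorithms} 47
(2015).

\bibitem[CK14]{CK14} N.~Curien and I.~Kortchemski, Random stable looptrees,
\emph{Electron. J. Probab.} 19 (2014).

\bibitem[Duq03]{Du03} T.~Duquesne, A limit theorem for the contour process
of conditioned Galton--Watson trees, \emph{Ann. Probab.} 31 (2003).

\bibitem[Fel71]{Fel71} W.~Feller, \emph{An introduction to probability
theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem[FN71]{FN71} D.~Kh. Fuk and S.~V. Nagaev, Probability inequalities
for sums of independent random variables, \emph{Theory Probab. Appl.} 16
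(1971).

\bibitem[He14]{He14} X.~He, Conditioning Galton--Watson trees on large
maximal out-degree, arXiv:1412.1972.

\bibitem[IL71]{IL71} I.~A. Ibragimov and Yu.~V. Linnik, \emph{Independent
and stationary sequences of random variables}, Wolters-Noordhoff, 1971.

\bibitem[Jag89]{Jag89} P.~Jagers, General branching processes as Markov
fields, \emph{Stochastic Process. Appl.} 32 (1989).

\bibitem[Jan12]{Jan12} S.~Janson, Simply generated trees, conditioned
Galton--Watson trees, random allocations and condensation, \emph{Probab.
Surv.} 9 (2012).

\bibitem[JS11]{JS11} T.~Jonsson and S.~\"O. Stef\'ansson, Condensation in
nongeneric trees, \emph{J. Stat. Phys.} 142 (2011).

\bibitem[Kha22]{Kha22} R.~Khanfir, Convergences of looptrees coded by
excursions, arXiv:2208.11528.

\bibitem[KM24]{KM24} I.~Kortchemski and C.~Marzouk, Random L\'evy looptrees
and L\'evy maps, arXiv:2402.04098.

\bibitem[Kor15]{Kor15} I.~Kortchemski, Limit theorems for conditioned
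non-generic Galton--Watson trees, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 51 (2015).

\bibitem[KR20]{KR20} I.~Kortchemski and L.~Richier, The boundary of random
planar maps via looptrees, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 29
(2020), 391--430. Numbering refers to arXiv:1802.00647.

\bibitem[LG05]{LG05} J.-F. Le~Gall, Random trees and applications,
\emph{Probab. Surv.} 2 (2005).

\bibitem[LPP95]{LPP95} R.~Lyons, R.~Pemantle and Y.~Peres, Conceptual proofs
of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann.
Probab.} 23 (1995).

\bibitem[Mar22]{Mar22} C.~Marzouk, Scaling limits of random looptrees and
bipartite plane maps with prescribed large faces, arXiv:2202.08666.

\bibitem[MM03]{MM03} J.-F. Marckert and A.~Mokkadem, The depth first
processes of Galton--Watson trees converge to the same Brownian excursion,
\emph{Ann. Probab.} 31 (2003).

\bibitem[Pit06]{Pit06} J.~Pitman, \emph{Combinatorial stochastic processes},
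Lecture Notes in Math. 1875, Springer, 2006.

\bibitem[Ric18]{Ric18} L.~Richier, Limits of the boundary of random planar
maps, \emph{Probab. Theory Related Fields} 172 (2018).

\bibitem[Ver79]{Ver79} W.~Vervaat, A relation between Brownian bridge and
Brownian excursion, \emph{Ann. Probab.} 7 (1979).

\end{thebibliography}

\end{document}
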